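\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Homological systole and toric symmetrization]{A short proof of the homological
systolic inequality under positive intermediate curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp systolic inequality of Chen and Hong for closed
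$n$-manifolds with positive $m$-intermediate curvature, $3\leq n\leq 7$, and of its
rigidity. The dimension reduction, the volume estimate and the splitting all follow from
one pointwise inequality for toric symmetrization. The proof also gives rigidity for
$(n,m)=(7,3)$ and $(7,4)$, the two cases that Chen and Hong left open.
\end{abstract}

\maketitle

\section{Introduction}

A positive lower bound on curvature, together with enough topology, forces a closed
manifold to contain a small, topologically nontrivial submanifold. The model result is
due to Bray--Brendle--Neves \cite{BBN}. A closed $3$-manifold with scalar curvature
$R\geq2$ and $\pi_2\neq0$ contains a noncontractible sphere of area at most $4\pi$, and
the least such area is $4\pi$ only for quotients of $\bS^2\times\bR$. Stern \cite{Stern}
found a homological version. Zhu \cite{Zhu} treated manifolds of dimension $n\leq 7$ that
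map to $\bS^2\times\bT^{n-2}$ with nonzero degree, and Chu--Lee--Zhu \cite{CLZ} obtained
the analogue for hypersurfaces under a bi-Ricci bound. Chen and Hong \cite{CH} then
reached all the dimensions in between by means of the following curvature of
Brendle--Hirsch--Johne \cite{BHJ}. Our purpose is to give a short proof of their theorem.

\begin{definition}
Let $e_1,\dots,e_n$ be an orthonormal basis of a tangent space of $(N^n,g)$. The
\emph{$m$-intermediate curvature} of the span of $e_1,\dots,e_m$ is
\[
 C_m(e_1,\dots,e_m)=\sum_{p=1}^{m}\sum_{q=p+1}^{n}\Rm(e_p,e_q,e_p,e_q).
\]
We write $C_m\geq\lambda$ if this number is at least $\lambda$ for every such basis.
\end{definition}

\begin{definition}
The \emph{$k$-systole} $\sys_k(N,g)$ is the infimum of the volumes $|\Gamma|$ of the
closed, oriented, smooth submanifolds $\Gamma^k\subset N$ with $[\Gamma]\neq0$ in
$H_k(N;\bZ)$.
\end{definition}

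Throughout, $N$ and $E$ are connected, submanifolds are embedded, $\bS^k$ is the unit
sphere, and $\bT^k=\bR^k/\bZ^k$.

\begin{theorem}[Chen--Hong]\label{thm:ineq}
Let $3\leq n\leq7$ and $1\leq m\leq n-1$. Let $(N^n,g)$ be a closed oriented manifold with
$C_m\geq n-m$, and let $f:N\to E^{n-m+1}\times\bT^{m-1}$ be a smooth map of nonzero
degree, with $E$ closed and oriented. Then
\begin{equation}\label{eq:main}
 \sys_{n-m+1}(N,g)\leq|\bS^{n-m+1}|.
\end{equation}
\end{theorem}

The case of equality is described by the next theorem.

\begin{theorem}\label{thm:rigid}
In the setting of Theorem \ref{thm:ineq}, equality in \eqref{eq:main} implies that $N$ is
isometrically covered by $\bS^{n-m+1}\times\bR^{m-1}$. Conversely, if $N$ is so covered,
then equality holds on a finite cover of $N$.
\end{theorem}

Chen and Hong proved the first assertion for $(n,m)\neq(7,3),(7,4)$ and asked whether it
holds for these two pairs. It does, although the related rigidity theorem for $C_m\geq0$
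on $\bS^{n-m}\times\bT^m$ fails for both of them \cite{Xu}. In \cite{CH} the converse is
stated for $N$ itself, but the finite cover cannot be omitted. For example, when
$(n,m)=(4,2)$, the product $\mathbb{RP}^3\times\bS^1$ satisfies all the hypotheses and has
$\sys_3=|\bS^3|/2$.

We outline the proofs. Each time we pass to a hypersurface we add a warped circle, so that
the dimension remains $n$. We keep track of $C_m$, with the same $m$ at every stage, but
only on the $m$-planes that contain all the added circles. Theorem \ref{thm:key} estimates
the change of this quantity for an arbitrary hypersurface and an arbitrary warping
function. Its proof consists of the Gauss equation and the Cauchy--Schwarz inequality. We
apply it three times.
\begin{enumerate}
\item On minimizing hypersurfaces, it shows that the curvature bound is preserved.
\item On distance spheres of a conformal metric on the last slice, it is a Riccati
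inequality, which bounds the volume of that slice.
\item On a constant mean curvature foliation near a minimizer, it shows that in the case
of equality every leaf is a minimizer. This splits the metric.
\end{enumerate}

For comparison, the proof in \cite{CH} passes a spectral bound on $C_{m-j}$ to the $j$-th
slice, as in \cite{CH2}. The dimension, the curvature condition and the exponent of the
weight change with $j$. This calls for an algebraic lemma of S.~Chen \cite{Chen} and a
numerical condition at each step. The last slice is estimated by quoting the spectral
volume comparison of Antonelli--Xu \cite{AX}. Rigidity is obtained from local deformations
of the metric in the manner of \cite{Liu,CLZ}, a double limit of minimizers, a proof that
$\Ric\geq0$, and a splitting lemma. We need none of these results or constructions.
Beyond textbook geometry, topology and elliptic theory, we use only the classical theory
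of area-minimizing hypersurfaces.

Several of our ingredients are known. Toric symmetrization goes back to
Fischer-Colbrie--Schoen \cite{FCS} and Gromov--Lawson \cite{GL}, and Zhu \cite{Zhu} used
it for $m=n-1$. The slices it produces form a stable weighted slicing in the sense of
\cite{BHJ}. Condition \eqref{eq:dim} and the minimal case of the estimate \eqref{eq:CS}
below also come from \cite{BHJ}. In dimensions three and higher, Proposition
\ref{prop:last} is a case of the theorem of Antonelli--Xu, and our argument for it is the
radial one of Hong--Wang \cite{HW}, except that the Riccati inequality needs no separate
computation. The foliation argument follows \cite{BBN} and Galloway \cite{Gal}; it has
been applied to intermediate curvature in \cite{CKL,Xu,KS}. What we add is Theorem
\ref{thm:key} as a common source for all three steps, and the treatment of equality. The
latter requires no strict numerical inequality, which is why no pair $(n,m)$ is excluded.

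Section \ref{sec:prelim} contains the pointwise inequality and the existence of
minimizers. Theorem \ref{thm:ineq} is proved in Section \ref{sec:ineq}, and Theorem
\ref{thm:rigid} in Section \ref{sec:rigid}.

\section{Preliminary}\label{sec:prelim}

Bishop's theorem says that a closed connected $d$-manifold with $\Ric\geq d-1$, $d\geq2$,
has volume at most $|\bS^d|$, with equality only for $\bS^d$. It contains both theorems
when $m=1$. From now on we assume $m\geq2$, and we put
\[
 \ell=n-m\geq1,\qquad \beta=1-\frac2\ell .
\]
Apart from regularity, the assumption $n\leq7$ is used only through
\begin{equation}\label{eq:dim}
 \beta\leq\frac1{m-1},\qquad\text{equivalently}\qquad(\ell-2)(m-2)\leq2 .
\end{equation}
This is clear if $\ell\leq2$. Otherwise the two factors are nonnegative integers with sum
$n-4\leq3$.

\subsection{Toric symmetrization}
Let $X$ be a Riemannian manifold with scalar curvature $R_X$. For a subspace
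$W\subset T_xX$ with orthonormal basis $\{e_a\}$, put
$R_X(W)=\sum_{a,b}\Rm_X(e_a,e_b,e_a,e_b)$. If $\dim X=n$ and $\dim W=\ell$, then the
$m$-intermediate curvature of $W^\perp$ is $\frac12(R_X-R_X(W))$.

\begin{definition}
A \emph{slice} of codimension $j$, $0\leq j\leq m$, is a pair $(M,u)$, where
$M^{n-j}\subset N$ is a submanifold with the induced metric and $u=(u_1,\dots,u_j)$ is a
list of smooth positive functions on $M$. Its \emph{symmetrization} is the $n$-manifold
\[
 \hat M=\Big(M\times\bT^j,\ g+\sum_{i=1}^j u_i^2\,d\theta_i^2\Big).
\]
For an $\ell$-plane $W$ tangent to $M$ we define
\[
 \kappa_{M,u}(W)=\tfrac12\big(R_{\hat M}-R_M(W)\big).
\]
\end{definition}

Since $M$ is totally geodesic in $\hat M$, this is the $m$-intermediate curvature of
$W^\perp$ in $\hat M$. For $M=N$ and the empty list, the hypothesis $C_m\geq n-m$ reads
$\kappa\geq\ell$.

Recall that a metric $g_X+v^2d\theta^2$ has scalar curvature $R_X-2v^{-1}\Delta_Xv$.
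Applying this $j$ times and writing $\psi=\sum_i\log u_i$, we get
\begin{equation}\label{eq:kappa}
 \kappa_{M,u}(W)=\frac{R_M-R_M(W)}2-\Delta_M\psi-\frac12|\nabla\psi|^2
 -\frac12\sum_{i=1}^j|\nabla\log u_i|^2 .
\end{equation}

Let $j\leq m-1$, and let $\Sigma\subset M$ be a hypersurface with unit normal $\nu$ and
area element $d\sigma$. The letters $A$, $H$ and
\[
 L=-\Delta_{\hat\Sigma}-|A|^2-\Ric_{\hat M}(\nu,\nu)
\]
always denote the second fundamental form, the mean curvature and the Jacobi operator of
$\hat\Sigma=\Sigma\times\bT^j$ \emph{in $\hat M$}. We let $L$ act only on functions on
$\Sigma$; it is symmetric with respect to $e^\psi d\sigma$. The form $A$ is the direct sum
of the second fundamental form of $\Sigma\subset M$ and the diagonal matrix with entries
$\partial_\nu\log u_i$. The area of $\hat\Sigma$ is
\[
 \mA(\Sigma)=\int_\Sigma e^\psi\,d\sigma .
\]
If $\Sigma$ moves with velocity $v\nu$, the usual variation formulas in $\hat M$ give
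\begin{equation}\label{eq:var}
 \partial_t(e^\psi d\sigma)=Hv\,e^\psi d\sigma,\qquad \partial_tH=Lv .
\end{equation}

For a smooth function $v>0$ on $\Sigma$, restricting $u$ to $\Sigma$ and appending $v$
gives a slice $(\Sigma,(u,v))$ of codimension $j+1$. The whole paper rests on the
following estimate for its curvature.

\begin{theorem}\label{thm:key}
Let $W\subset T_x\Sigma$ be an $\ell$-plane, let $A_W$ be the restriction of $A$ to $W$,
and let $s=\tr A_W$. Then
\begin{equation}\label{eq:key}
 \kappa_{\Sigma,(u,v)}(W)\geq\kappa_{M,u}(W)+\frac{Lv}{v}+\frac{H^2}{\ell}+\beta H(H-s).
\end{equation}
If equality holds and $H(x)=0$, then either $A(x)=0$, or $W$ is the full eigenspace of an
eigenvalue of $A(x)$.
\end{theorem}

\begin{proof}
The Gauss equation gives
\begin{align*}
 R_{\hat\Sigma}&=R_{\hat M}-2\Ric_{\hat M}(\nu,\nu)+H^2-|A|^2,\\
 R_\Sigma(W)&=R_M(W)+s^2-|A_W|^2 .
\end{align*}
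The symmetrization of $(\Sigma,(u,v))$ has scalar curvature
$R_{\hat\Sigma}-2v^{-1}\Delta_{\hat\Sigma}v$. Therefore
\[
 \kappa_{\Sigma,(u,v)}(W)=\kappa_{M,u}(W)+\frac{Lv}{v}+\frac Q2,\qquad
 Q=|A|^2+|A_W|^2+H^2-s^2 .
\]
The orthogonal complement $V$ of $W$ in $T\hat\Sigma$ has dimension $m-1$, and the trace
of $A$ on $V$ is $b=H-s$. Dropping the mixed block of $A$ and using the Cauchy--Schwarz
inequality on $W$ and on $V$, we obtain
\begin{equation}\label{eq:CS}
\begin{split}
 Q&\geq\frac{2s^2}{\ell}+\frac{b^2}{m-1}+H^2-s^2\\
  &=\frac{2H^2}{\ell}+2\beta Hb+\Big(\frac1{m-1}-\beta\Big)b^2 .
\end{split}
\end{equation}
The last term is nonnegative by \eqref{eq:dim}, which proves \eqref{eq:key}. If equality
holds and $H=0$, then $A=\frac s\ell\,\mathrm{Id}_W\oplus\frac{-s}{m-1}\,\mathrm{Id}_V$.
Either $s=0$, or these two eigenvalues have opposite signs.
\end{proof}

\subsection{Minimizing hypersurfaces}
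Let $\omega$ be the pullback by $f$ of a top-degree form on $E$ with integral one, and let
$\alpha_1,\dots,\alpha_{m-1}$ be the pullbacks of the coordinate one-forms of $\bT^{m-1}$.
For $0\leq j\leq m-1$, the $(n-j)$-form
\[
 \Omega_j=\omega\wedge\alpha_{j+1}\wedge\dots\wedge\alpha_{m-1}
\]
is closed and has integer periods. In particular $\Omega_{m-1}=\omega$.

\begin{definition}
A submanifold $M^{n-j}\subset N$ is \emph{essential} if it is closed, connected and
oriented and $\int_M\Omega_j\neq0$. A slice $(M,u)$ is \emph{admissible} if $M$ is
essential and $\kappa_{M,u}\geq\ell$ on all $\ell$-planes tangent to $M$.
\end{definition}

An essential submanifold is nonzero in the homology of $N$. Since
$\int_N\Omega_0=\deg f$, the manifold $N$ is an admissible slice of codimension zero.

\begin{lemma}\label{lem:min}
Let $(M,u)$ be an admissible slice of codimension $j\leq m-2$. Then $\mA$ attains its
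minimum among the essential hypersurfaces of $M$. The union of all the minimizers is a
closed subset of $M$.
\end{lemma}

\begin{proof}
The functional $\mA$ is the area for the metric $e^{2\psi/(n-j-1)}g$ on $M$. In this
metric, minimize mass among the integral $(n-j-1)$-cycles $T$ in $M$ with
$T(\Omega_{j+1})\neq0$. A cycle Poincar\'e dual to $\alpha_{j+1}|_M$ is a competitor,
because $\int_M\Omega_j\neq0$. The constraint is equivalent to $|T(\Omega_{j+1})|\geq1$,
so it passes to weak limits, and the Federer--Fleming compactness theorem gives a
minimizer $T$.

In a closed oriented manifold of dimension at most seven, a codimension one integral cycle
that minimizes mass in its homology class is a sum of disjoint, smooth, closed, connected,
oriented hypersurfaces with positive integer multiplicities \cite{Fed,Simon}. This applies
to $T$. One of its components is essential, so by minimality $T$ is that component with
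multiplicity one.

Now let $\Sigma_i$ be minimizers and let $x_i\in\Sigma_i$ converge to $x$. A subsequence
of $\Sigma_i$ converges weakly to a minimizer $\Sigma$. No mass is lost, so the area
measures converge too. By the monotonicity formula, the area of $\Sigma_i$ in any fixed
ball about $x$ has a positive lower bound for large $i$. Hence $x\in\Sigma$.
\end{proof}

\section{Proof of the inequality}\label{sec:ineq}

We begin with the last slice, which has dimension $\ell+1=n-m+1$.

\begin{proposition}\label{prop:last}
If $(M,u)$ is an admissible slice of codimension $m-1$, then $|M|\leq|\bS^{\ell+1}|$. If
equality holds, then $M$ is isometric to $\bS^{\ell+1}$ and $u$ is constant.
\end{proposition}

\begin{proof}
For a unit vector $e$ tangent to $M$, formula \eqref{eq:kappa} with $W=e^\perp$ gives
\begin{equation}\label{eq:ric}
 \Ric_M(e,e)\geq\ell+\Delta_M\psi+\frac12|\nabla\psi|^2+\frac12\sum_i|\nabla\log u_i|^2 .
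\end{equation}
It suffices to prove the volume bound and to show that equality forces $\psi$ to be
constant. Indeed, $M$ is then the unit sphere by \eqref{eq:ric} and Bishop's theorem, and
a second use of \eqref{eq:ric} shows that every $u_i$ is constant.

If $\ell=1$, we integrate \eqref{eq:ric} and obtain
$|M|+\frac12\int_M|\nabla\psi|^2\leq2\pi\chi(M)\leq4\pi$, as required.

Let $\ell\geq2$, so that $\beta\geq0$. We argue radially, as in \cite{HW}. After
multiplying $u_1$ by a constant, we may assume that $\min\psi=\psi(p)=0$. Let $(r,\xi)$,
$\xi\in\bS^\ell$, be geodesic polar coordinates at $p$ for the metric $e^{2\psi}g$. We
work away from $p$ and its cut locus, which form a null set. With respect to $g$, the
level sets $\Sigma_r$ of $r$ move in the normal direction with speed $v=e^{-\psi}$.

Define $y>0$ by $e^\psi d\sigma=y^\ell d\xi$ on $\Sigma_r$, and let a prime denote
$\partial_\nu=v^{-1}\partial_r$. By \eqref{eq:var},
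\[
 H=\ell\,\frac{y'}{y},\qquad
 \frac{Lv}{v}+\frac{H^2}{\ell}=H'+\frac{H^2}{\ell}=\ell\,\frac{y''}{y}.
\]
Apply Theorem \ref{thm:key} to $\Sigma_r$ and $v$, with $W=T_x\Sigma_r$. Here $H-s=\psi'$.
Since $R_{\Sigma_r}(W)=R_{\Sigma_r}$ and $\psi+\log v=0$, formula \eqref{eq:kappa} shows
that the left side of \eqref{eq:key} is nonpositive. Thus
\[
 y''+\beta\psi'y'+y\leq0 .
\]
Along each ray, introduce the parameter $\tau=\int_0^re^{-(1+\beta)\psi}\,dr$. Then
$\tau'=e^{-\beta\psi}$, and since $\beta\psi\geq0$,
\[
 y_{\tau\tau}=e^{2\beta\psi}(y''+\beta\psi'y')\leq-e^{2\beta\psi}y\leq-y .
\]
At $\tau=0$ we have $y=0$ and $y_\tau=1$, because $\psi(p)=0$. By Sturm comparison,
$\tau<\pi$ and $y\leq\sin\tau$ before the cut point. The volume element of $g$ is
\[
 v\,dr\,d\sigma=e^{-2\psi}y^\ell\,dr\,d\xi=e^{-2\psi/\ell}y^\ell\,d\tau\,d\xi .
\]
Consequently
\[
 |M|\leq\int_Me^{2\psi/\ell}\leq|\bS^\ell|\int_0^\pi\sin^\ell\tau\,d\tau=|\bS^{\ell+1}|,
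\]
and equality forces $\psi\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
Let $(M,u)$ be admissible of codimension $j\leq m-2$, and let $\Sigma$ be a minimizer from
Lemma \ref{lem:min}. Small deformations of $\Sigma$ are essential. Hence $H=0$ and
$L\geq0$, so a positive first eigenfunction $v$ of $L$ satisfies $Lv\geq0$. By Theorem
\ref{thm:key},
\begin{equation}\label{eq:descent}
 \kappa_{\Sigma,(u,v)}(W)\geq\kappa_{M,u}(W)+\frac{Lv}{v}\geq\ell
\end{equation}
for every $\ell$-plane $W$ tangent to $\Sigma$. Thus $(\Sigma,(u,v))$ is admissible.

Starting from $N$ and repeating this step $m-1$ times, we reach an admissible slice of
codimension $m-1$. It is nonzero in $H_{n-m+1}(N;\bZ)$, and by Proposition
\ref{prop:last} its volume is at most $|\bS^{n-m+1}|$.
\end{proof}

\section{Proof of the rigidity}\label{sec:rigid}

\subsection{A local foliation}
We use the following standard construction; compare \cite{BBN}.

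\begin{lemma}\label{lem:foliation}
Let $(M,u)$ be a slice, and let $\Sigma\subset M$ be a closed, connected, two-sided
hypersurface with $H=0$ and $L=-\Delta_\Sigma$. Then a neighborhood of $\Sigma$ in $M$ is
smoothly foliated by normal graphs $\Sigma_t$, $|t|<\epsilon$, such that $\Sigma_0=\Sigma$
and $H$ equals a constant $h(t)$ on $\Sigma_t$.
\end{lemma}

\begin{proof}
Let $t\in\bR$ and $w\in C^{2,1/2}(\Sigma)$ be small, with $w$ of mean zero. Let $F(t,w)$
be the function $H$ of the normal graph of $t+w$, minus its average over $\Sigma$. At
$(0,0)$ we have $F=0$, $\partial_tF=0$ and $\partial_wF=-\Delta_\Sigma$. The last operator
is an isomorphism between the mean zero subspaces of $C^{2,1/2}$ and $C^{0,1/2}$. The
implicit function theorem gives solutions $w(t)$ of $F=0$ with $w(0)=\dot w(0)=0$, and
they are smooth by elliptic regularity. The graphs of $t+w(t)$ have normal speed one at
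$t=0$, so they foliate a neighborhood of $\Sigma$.
\end{proof}

\subsection{Splitting of the slices}
Call a slice $(M,u)$ of codimension $j\leq m-1$ \emph{standard} if $u$ is constant and $M$
is locally isometric to $\bS^{\ell+1}\times\bR^{m-1-j}$. On a standard slice, every
$\ell$-plane $W$ tangent to the sphere factor satisfies
\begin{equation}\label{eq:standard}
 \kappa_{M,u}(W)=\tfrac12\big((\ell+1)\ell-\ell(\ell-1)\big)=\ell .
\end{equation}
There are infinitely many such planes at each point.

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Suppose that $\sys_{\ell+1}(N,g)=|\bS^{\ell+1}|$. We show by downward induction on the
codimension $j$ that \emph{every admissible slice is standard}. For $j=0$ this says that
the closed manifold $N$ is locally isometric to the simply connected symmetric space
$\bS^{\ell+1}\times\bR^{m-1}$, which is therefore its universal cover.

An admissible slice of codimension $m-1$ has volume at least $\sys_{\ell+1}(N,g)$, so it
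is standard by Proposition \ref{prop:last}. Now let $(M,u)$ be admissible of codimension
$j\leq m-2$, and assume the claim in codimension $j+1$. Minimizers are understood in the
sense of Lemma \ref{lem:min}.

\medskip
\textbf{Step 1: every minimizer $\Sigma\subset M$ is locally isometric to
$\bS^{\ell+1}\times\bR^{m-2-j}$, has $u|_\Sigma$ constant, and satisfies $A=0$ and
$L=-\Delta_\Sigma$.}

Let $v>0$ be a first eigenfunction of $L$. The slice $(\Sigma,(u,v))$ is admissible by
\eqref{eq:descent}, hence standard. This gives the first two assertions and shows that $v$
is constant. By \eqref{eq:standard}, both inequalities in \eqref{eq:descent} are
equalities for infinitely many planes $W$ at each point. So $Lv=0$, and each of these
planes gives equality in Theorem \ref{thm:key}. Since $A$ has only finitely many
eigenspaces at a point, $A=0$. Finally, $Lv=0$ with $v$ constant means that $L$ has no
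zeroth order term. As $u|_\Sigma$ is constant, $L=-\Delta_\Sigma$.

\medskip
\textbf{Step 2: every minimizer $\Sigma$ has a neighborhood foliated by minimizers.}

By Step 1, Lemma \ref{lem:foliation} applies. The leaves $\Sigma_t$ are essential, and by
\eqref{eq:var} their normal speeds $v_t>0$ satisfy $Lv_t=\dot h(t)$. After decreasing
$\epsilon$, choose a constant $K$ with $|\beta(H-s)|\,v_t\leq K$ for all leaves and all
$\ell$-planes tangent to them. Theorem \ref{thm:key} gives
\[
 \kappa_{\Sigma_t,(u,v_t)}\geq\ell+\frac{\dot h(t)-K|h(t)|}{v_t}.
\]
If $\dot h(t)>K|h(t)|$ for some $t$, then $(\Sigma_t,(u,v_t))$ has $\kappa>\ell$ on every
plane. It is then admissible, hence standard, which contradicts \eqref{eq:standard}.
Therefore
\[
 \dot h\leq K|h|,\qquad h(0)=0 .
\]
Thus $e^{-Kt}h$ is nonincreasing where $h>0$, and $e^{Kt}h$ is nonincreasing where $h<0$.
It follows that $h\leq0$ for $t\geq0$ and $h\geq0$ for $t\leq0$. Since
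\[
 \frac{d}{dt}\mA(\Sigma_t)=h(t)\int_{\Sigma_t}v_t\,e^\psi d\sigma ,
\]
we get $\mA(\Sigma_t)\leq\mA(\Sigma)$ for all $t$. So every leaf is a minimizer.

\medskip
\textbf{Step 3: the slice $(M,u)$ is standard.}

Step 1 applies to each leaf $\Sigma_t$. Hence $h\equiv0$ and
$-\Delta_{\Sigma_t}v_t=\dot h=0$, so $v_t$ depends only on $t$. Because $A=0$ on each
leaf, the normal flow preserves both the induced metric and the functions $u_i$. Thus, on
the foliated neighborhood,
\[
 g=v_t^2\,dt^2+g_\Sigma
\]
is locally isometric to $\bS^{\ell+1}\times\bR^{m-1-j}$, and $u$ is constant. The union of
all minimizers is nonempty and closed by Lemma \ref{lem:min}, and open by Step 2. As $M$
is connected, such neighborhoods cover $M$. This completes the induction and proves the
first assertion of the theorem.

\medskip
For the converse, let $N=(\bS^{\ell+1}\times\bR^{m-1})/G$. The group $G$ acts on
$\bR^{m-1}$ as a crystallographic group with finite kernel. By Bieberbach's theorem it has
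a subgroup $\Lambda\cong\bZ^{m-1}$ of finite index that acts on $\bR^{m-1}$ as a lattice
of translations. As $N$ is orientable, $\Lambda$ preserves the volume form of
$\bS^{\ell+1}$. For a positive integer $q$, the finite cover $N_q$ of $N$ corresponding to
$q\Lambda$ is an oriented $\bS^{\ell+1}$-bundle over the flat torus
$B_q=\bR^{m-1}/q\Lambda$.

Let $\Gamma^{\ell+1}\subset N_q$ be nonzero in homology. If its image in
$H_{\ell+1}(B_q;\bZ)$ is nonzero, then some product of $\ell+1$ coordinate one-forms of
$B_q$, normalized to have period one, has a nonzero integer integral over $\Gamma$. These
products have norm $O(q^{-\ell-1})$, so $|\Gamma|\geq|\bS^{\ell+1}|$ once $q$ is large,
uniformly in $\Gamma$. If the image is zero, then by the Gysin sequence $[\Gamma]$ is a
nonzero multiple of the fiber class. The volume form of $\bS^{\ell+1}$ calibrates the
fibers, so again $|\Gamma|\geq|\bS^{\ell+1}|$. A fiber is nonzero in homology and attains
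this bound. Hence $\sys_{\ell+1}(N_q)=|\bS^{\ell+1}|$ for large $q$.
\end{proof}

\end{document}
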